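\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Vn}{V^{*}_{net}}
\newcommand{\Vp}{V^{*}_{pub}}
\newcommand{\one}{\mathbf{1}}

\title{When Do Network Signals Beat Public Signals?\\ An Exact Answer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender facing believers and sceptics can broadcast a signal, or seed it in a network where it is forwarded by those it persuades. \citet{zhang} showed that a risk-neutral or risk-loving sender prefers broadcasting when believers are better connected, and prefers the network when sceptics are overwhelmingly better connected. This paper settles the comparison for all priors, network parameters and continuous payoff functions. I prove that the value of network signals always has a large-population limit, and I give a formula for it. The formula yields a necessary and sufficient condition for public signals to be preferred at all priors, and the exact size of the largest gain when the condition fails. For a risk-neutral sender, the criterion extends to arbitrary networks. With three priors instead of two, homophily can reverse the ranking even if all groups have the same degree distribution.

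\medskip
\noindent\emph{Keywords:} Bayesian persuasion, heterogeneous priors, random networks, word of mouth
\end{abstract}

\newpage
A campaign that relies on word of mouth does not reach everyone. This is a cost when the people it misses needed convincing. It can be a benefit when they were already convinced, and further evidence could only have put them off. Which effect is stronger?

Consider a firm that commissions a review and circulates it only if it is favourable. A loyal customer with many friends expects to hear of a good review, so she takes silence as bad news. A loyal customer with few friends learns little from silence and buys anyway. Compared with a broadcast, word of mouth keeps the second customer and loses the sceptics whom the review never reaches.

\citet{zhang} models this trade-off on a large random network. The main result there (Propositions 1 and 2) is that a sender with a convex payoff function prefers public signals if believers are more connected than sceptics, in the sense of stochastic dominance. The opposite ranking is obtained when the expected degree of sceptics is very large and that of believers very small (Proposition 3). The networks in between are left open. So is a formula for the value of network signals, whose limit is shown to exist only for generic parameters.

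The first result of this paper solves the model. The limit always exists, and the sender's problem reduces to choosing a group and a degree cutoff. Either silence retains the believers below the cutoff, or it converts the sceptics above the cutoff. In both cases the cutoff determines the signal probabilities explicitly.

Next, for every network and payoff function, I find the smallest $R\ge1$ such that network signals never earn more than $R$ times what public signals earn, whatever the priors. For convex payoff functions the comparison turns on one network statistic $\Delta$: public signals are always preferred if and only if $\Delta\le0$. This condition is strictly weaker than stochastic dominance. It can hold when sceptics have twice the expected degree of believers.

I then give exact versions of Zhang's results on risk aversion and voting. Finally, I drop the random network model, and separately the assumption that there are only two priors.

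Section \ref{sec:lit} reviews related work and Section \ref{sec:model} sets out the model. Section \ref{sec:analysis} collects the lemmas behind the results in Section \ref{sec:results}. Section \ref{sec:ext} contains the extensions and Section \ref{sec:con} concludes. Proofs are in the appendix.

\section{Literature Review}\label{sec:lit}
The closest paper is \citet{zhang}. I take from it the model, the analysis of diffusion through giant components, and the threshold $d^*$ used below (called $d_{vote}$ there). Its online appendix reduces the sender's problem, under a genericity condition, to a maximisation over two signals, but does not solve that problem. The contribution here is the solution, the removal of the genericity condition, and the exact comparisons that follow.

Other papers add information spillovers to the model of \citet{kg}, including \citet{es}, \citet{btxz} and \citet{ktz}. In these papers, whether a message is passed on does not depend on whether it persuades its recipient.

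The public benchmark with believers and sceptics is the choice between hard and soft news in \citet{innocenti}. The extensions use two known ideas. One is to bound a convex payoff by its marginal contributions \citep{shapley}; \citet{ab} study such payoffs in private persuasion. The other is that a scheme satisfying downward incentive constraints can be replaced by a public one, as in \citet{gs}; see also \citet{kmzl}.

\section{Model}\label{sec:model}
\subsection{Agents and Network}
There are $n$ receivers and a state $\omega\in\{0,1\}$. A receiver \emph{acts} (chooses action 1) if and only if her posterior on state 1 is at least $1/2$. The sender has prior $\mu\in(0,1)$ on state 1 and gets $v(x)$ when a share $x$ acts. The function $v$ is continuous and weakly increasing, with $v(0)=0$ and $v(1)=1$.

Each receiver independently draws a type $t\in\{h,l\}$ and a connectedness $\lambda\ge0$, with probability $\gamma_tf_t(\lambda)$. Here $\gamma_t>0$, and $f_t$ has finite support and positive mean. Type $t$ has prior odds $r_t$ on state 1, where
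\[
0<a\equiv r_l<1<b\equiv r_h .
\]
Types $h$ and $l$ are \emph{believers} and \emph{sceptics}. By \emph{priors} I mean the triple $(a,b,\mu)$.

Given these draws, links are independent. Receivers $i$ and $j$ are linked with probability $\min\{\lambda_i\lambda_j/n,1\}$ if their types agree and $\min\{q\lambda_i\lambda_j/n,1\}$ otherwise, where $q\in(0,1]$. A receiver knows her type and degree. The limiting degree distribution $\{p^t_d\}_d$ of type $t$ is a finite mixture of Poisson distributions.

\subsection{Network signals}
The sender commits to a signal structure $\pi(\cdot|\omega)$ on $S\cup\{\emptyset\}$, where $2\le|S|<\infty$, and to a seeding rule. The rule maps the realised network (including types) and a signal $s\in S$ to fewer than $n^\alpha$ seeds, where $0<\alpha<1$. Seeds observe $s$, and anyone who observes $s$ and acts on it shows it to her neighbours. Everyone else observes $\emptyset$, which I call \emph{silence}. The sender's supremum equilibrium payoff is $\Vn(n)$.

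\subsection{Public signals}
A public signal is observed by all receivers. Let $\Vp$ be the limit of the sender's optimal payoff from public signals. Define
\[
w=v(\gamma_h),\qquad \kappa=\frac{b-1}{b-a},\qquad P=\mu+(1-\mu)a,\qquad Q=\mu+(1-\mu)b .
\]
Then $\kappa a+(1-\kappa)b=1$ and $\kappa P+(1-\kappa)Q=1$.

\begin{rem}\label{rem:pub}
$\Vp=\max\{P,\ \kappa P+(1-\kappa)Qw\}=\max\{P,\ w+(1-w)\kappa P\}$.
\end{rem}

\subsection{Discussion of Setup}
This is the model of \citet{zhang}, with the convention that types are drawn independently in the finite game. I do not require the seeding rule to be anonymous. Two receivers with the same type and degree may therefore interpret silence differently, and the proofs allow for this.

\section{Analysis of the Network and Receivers' Posterior}\label{sec:analysis}
Given the signal, who observes it is independent of the state. So type $t$ acts on $s\in S$ if and only if $\pi(s|0)\le r_t\pi(s|1)$. Call a signal \emph{strong} if both types act on it, \emph{weak} if only believers do, and \emph{bad} otherwise.

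Call $x=(t,\lambda)$ a \emph{mark}. Write $\nu(x)$ for its probability and $W(x,x')/n$ for the link probability when $n$ is large. Locally, the network resembles the branching process in which a node of mark $x$ has independent Poisson numbers of children of each mark $x'$, with means $W(x,x')\nu(x')$. The distribution of a child's mark depends only on the parent's type.

For a given child of a type $t$ node, let $u_t$ be the probability that it has finitely many descendants. Let $\hat u_t$ be the probability that it does not begin an infinite line of believers. Define
\[
\zeta(t,d)=1-u_t^d,\qquad \hat\zeta(t,d)=1-\hat u_t^d,\qquad \rho_t=\sum_dp^t_d\,\zeta(t,d).
\]
To compute these, let $q_t\in(0,1)$ be the probability that a child of type $t$ parent also has type $t$, and let $\varphi_t(y)=\sum_d dp^t_dy^{d-1}/\sum_d dp^t_d$. The $u_t$ and $\hat u_t$ are the smallest non-negative solutions of
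\begin{gather*}
u_t=q_t\varphi_t(u_t)+(1-q_t)\varphi_{t'}(u_{t'})\quad(t'\ne t),\\
\hat u_h=1-q_h+q_h\varphi_h(\hat u_h),\qquad \hat u_l=q_l+(1-q_l)\varphi_h(\hat u_h).
\end{gather*}
We have $0<u_t\le\hat u_t\le1$. Also, $u_h<1$ if and only if $u_l<1$, and this is the case in which the network has a giant component.

Let $L$ be the largest component of the network and $\hat L$ the largest component of the subnetwork of believers (each is taken to be empty in case of a tie). Let $N(\cdot)$ denote the set of neighbours of a set. The first lemma is essentially Lemmas 2--4 of \citet{zhang}.

\begin{lemma}\label{lem:reach}
(i) The share of receivers with type $t$ and degree $d$ converges in probability to $\gamma_tp^t_d$. Among them, the shares in $N(L)$ and $N(\hat L)$ converge in probability to $\zeta(t,d)$ and $\hat\zeta(t,d)$.

(ii) Up to $o_p(n)$ receivers, uniformly over seed sets, a strong signal is observed by $N(L)$ if a seed lies in $L$ and by nobody otherwise. The same holds for weak signals with $\hat L$ in place of $L$. Bad signals are observed only by seeds.
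\end{lemma}

This suggests a reduced form. Let $G_\omega$ be the probability in state $\omega$ that a strong signal is seeded in $L$, and $I_\omega$ the probability that a weak signal is seeded in $\hat L$. These non-negative numbers satisfy
\begin{equation}\label{eq:feas}
G_0\le aG_1,\qquad aI_1\le I_0\le bI_1,\qquad G_\omega+I_\omega\le1 .
\end{equation}
In the reduced form, type $t$ acts on silence if her degree lies in
\begin{equation}\label{eq:A}
A_t=\{d:\ \zeta(t,d)(r_tG_1-G_0)+\hat\zeta(t,d)(r_tI_1-I_0)\le r_t-1\}.
\end{equation}
The shares that act when a strong signal spreads, a weak signal spreads, or nothing spreads are
\begin{gather*}
X_G=1-\sum_t\gamma_t\sum_{d\notin A_t}p^t_du_t^d,\qquad
X_I=\gamma_h-\gamma_h\sum_{d\notin A_h}p^h_d\hat u_h^d+\gamma_l\sum_{d\in A_l}p^l_d\hat u_l^d,\\
X_\emptyset=\sum_t\gamma_t\sum_{d\in A_t}p^t_d .
\end{gather*}
With $\bar G=\mu G_1+(1-\mu)G_0$ and $\bar I=\mu I_1+(1-\mu)I_0$, the reduced payoff is
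\[
U(G,I)=\bar G\,v(X_G)+\bar I\,v(X_I)+(1-\bar G-\bar I)\,v(X_\emptyset).
\]

\begin{lemma}\label{lem:upper}
$\limsup_n\Vn(n)\le U(G,I)$ for some $(G,I)$ satisfying \eqref{eq:feas}.
\end{lemma}

The converse is delicate when a class of sceptics is exactly indifferent in the limit, because a small finite-population error could turn the whole class against the sender. This is the case excluded in \citet{zhang}. The proof of the next lemma shows that the unfavourable error is $O(1/n)$, which spare seeds can more than offset.

\begin{lemma}\label{lem:edge}
Suppose $\hat u_l<1$ and fix $k\ge1$. For all large $n$, there is a seeding rule that places a seed in $\hat L$ whenever it is non-empty and has the following property. Every receiver, conditional on being a sceptic of degree $k$, observes a realised weak signal with probability at least $\hat\zeta(l,k)$.
\end{lemma}

\section{Results}\label{sec:results}
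\subsection{The value of network signals}
A \emph{plan} $(g,e)$ sends a strong signal with probabilities $(g,ag)$ in states $(1,0)$, a weak signal with probabilities $(e,be)$, and otherwise nothing. Consider a receiver who would observe these signals with probabilities $\zeta$ and $\hat\zeta$. By Bayes' rule, at any $n$, she acts on silence if and only if
\begin{equation}\label{eq:silence}
g\zeta\le\kappa\quad\text{(believer)},\qquad\qquad e\hat\zeta\ge1-\kappa\quad\text{(sceptic)}.
\end{equation}

Two families of plans matter. In each, $x$, $y$ and $z$ are the shares that act after a strong signal, a weak signal and no signal. The first family retains the believers of degree at most $k$. For $k=0,1,\dots,\infty$, let
\begin{gather*}
g^h_k=\min\{1,\kappa/\zeta(h,k)\},\qquad e^h_k=1-g^h_k,\\
x^h_k=\gamma_h+\gamma_l\rho_l-\gamma_h\sum_{d>k}p^h_du_h^d,\qquad
y^h_k=\gamma_h-\gamma_h\sum_{d>k}p^h_d\hat u_h^d,\qquad
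z^h_k=\gamma_h\sum_{d\le k}p^h_d,
\end{gather*}
with the conventions $\kappa/0=\infty$ and $g^h_\infty=\kappa$.

The second family retains all believers and converts the sceptics of degree at least $k$. Let $d^*$ be the smallest $d$ with $\hat\zeta(l,d)\ge b(1-\kappa)$, or $\infty$ if there is none. For $d^*\le k<\infty$, let
\begin{gather*}
e^l_k=(1-\kappa)/\hat\zeta(l,k),\qquad g^l_k=(1-be^l_k)/a,\\
x^l_k=1-\gamma_l\sum_{d<k}p^l_du_l^d,\qquad
y^l_k=\gamma_h+\gamma_l\sum_{d\ge k}p^l_d\hat u_l^d,\qquad
z^l_k=\gamma_h+\gamma_l\sum_{d\ge k}p^l_d .
\end{gather*}
The shares do not depend on the priors and make sense for every $k$. The payoff of each plan is
\[
V^t_k=g^t_kP\,v(x^t_k)+e^t_kQ\,v(y^t_k)+(1-g^t_kP-e^t_kQ)\,v(z^t_k).
\]

\begin{thm}\label{thm:value}
The value of network signals always converges, and cutoff plans are optimal in the limit.\\
Formally, for all priors, network parameters and payoff functions,
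\[
\Vn\equiv\lim_{n\to\infty}\Vn(n)=\max\Big\{\sup_{0\le k\le\infty}V^h_k,\ \sup_{d^*\le k<\infty}V^l_k\Big\},
\]
where the second supremum is omitted if $d^*=\infty$.
\end{thm}

Together with Remark \ref{rem:pub}, this decides the comparison at any given priors. To compare across all priors, define for finite $k\ge0$
\[
R^h_k=v(x^h_k)+(1-w)\,u_h^k\,\frac{v(z^h_k)}{w},\qquad
R^l_k=\frac{v(y^l_k)}{w+(1-w)\hat u_l^k},
\]
with $0/0=0$. Let $R(v)=\max\{1,\sup_kR^h_k,\sup_kR^l_k\}$.

\begin{thm}\label{thm:ratio}
The largest proportional gain from using the network is $R(v)-1$.\\
Formally, for every network and payoff function, $R(v)$ is the smallest $R\ge1$ such that $\Vn\le R\,\Vp$ at all priors. In particular, public signals are weakly better at all priors if and only if $R^h_k\le1$ and $R^l_k\le1$ for every $k$.
\end{thm}

\subsection{Risk-neutral and risk-loving senders}
Define $\Delta=\sup_{k\ge0}\Delta_k$, where
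\[
\Delta_k=u_h^k\sum_{d\le k}p^h_d\;-\;(1-\rho_l)\;-\;\frac{\gamma_h}{\gamma_l}\sum_{d>k}p^h_du_h^d .
\]
The first term measures the gain from believers who are too poorly connected to be discouraged by silence. The second is the loss from sceptics whom good news misses. The third is the loss from believers who expect to hear good news but do not.

\begin{thm}\label{thm:convex}
Risk-neutral and risk-loving senders always prefer public signals exactly when $\Delta\le0$.\\
Formally, the following are equivalent:
\begin{enumerate}
\item $\Vn\le\Vp$ for all priors and all convex $v$;
\item $\Vn\le\Vp$ for all priors when $v(x)=x$;
\item $\Delta\le0$.
\end{enumerate}
Moreover, $R(v)\le1+(1-w)\max\{\Delta,0\}$ for every convex $v$, with equality when $v(x)=x$. Finally, $\Delta\le\rho_l-\rho_h$.
\end{thm}

The last inequality gives a simple sufficient condition: a believer is at least as likely as a sceptic to be on the giant component. The hypotheses of Propositions 1 and 2 in \citet{zhang} imply this. They give $\zeta(h,d)\ge\zeta(l,d)$ (Lemma 6 there) and stochastic dominance of degrees, and hence $\rho_h\ge\rho_l$.

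For an example outside those hypotheses, let $q=1$ and $\gamma_h=1/2$. Let degrees be Poisson, with mean 1 for believers and $D$ for sceptics. Then $u_h=u_l=u$, where $(1+D)u=\exp(u-1)+D\exp(D(u-1))$.
\begin{itemize}
\item If $D=2$, then $u\approx0.3625$, $\Delta_0\approx-0.072$ and $\Delta_1\approx-0.040$. For $k\ge2$ we have $\Delta_k\le u^2-\exp(2(u-1))<0$. Public signals are better for all priors and all convex $v$.
\item If $D=3$, then $u\approx0.1717$ and $\Delta_0\approx0.216$. At suitable priors, a risk-neutral sender gains more than 10 per cent from the network.
\end{itemize}

\subsection{Risk aversion}
Proposition 4 of \citet{zhang} finds a risk-averse sender who prefers the network when believers have a giant component of their own. The exact requirement is weaker.

\begin{proposition}\label{prop:risk}
Fix any priors. There is a concave $v$ with $\Vn>\Vp$ if and only if the whole network has a giant component.
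\end{proposition}

\subsection{Voting game}
Now let $v(x)=\one(x\ge\bar x)$ with $\gamma_h<\bar x<1$, so that $\Vp=P$. Proposition 5 of \citet{zhang} gives a necessary condition and a different sufficient condition for network signals to do better. There is in fact a single critical quota. Let $x^*=y^l_{d^*}$ if $d^*<\infty$, and $x^*=\gamma_h$ otherwise.

\begin{proposition}\label{prop:vote}
If $\bar x<x^*$, then $\Vn(n)\to1>\Vp$. If $\bar x>x^*$, then $\limsup_n\Vn(n)\le\Vp$.
\end{proposition}

\section{Extensions}\label{sec:ext}
\paragraph{Arbitrary networks:}
Fix $n$ receivers, exactly $\gamma_tn$ of whom have type $t$. Let the network, and a finite-valued private observation for each receiver, have any joint distribution independent of the state and signal. A fixed and commonly known network is a special case. Seeding rules may be random and select at most $m\ge1$ receivers. Remark \ref{rem:pub} still gives $\Vp$.

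For a seeding rule $Z$, let $\phi$ be the probability that a receiver's component contains a seed, given her observation. Let $E_t$ and $\Pr_t$ average over receivers of type $t$ and their observations. For $0<\tau<1$, define
\[
\Delta(Z,\tau)=(1-\tau)\Pr\nolimits_h(\phi\le\tau)-E_l[1-\phi]-\frac{\gamma_h}{\gamma_l}E_h[(1-\phi)\one(\phi>\tau)] .
\]
Let $\Delta^*=\sup_{Z,\tau}\Delta(Z,\tau)$ and $\delta=\sup_Z(E_l\phi-E_h\phi)$. The rule that seeds nobody shows that both are non-negative.

\begin{thm}\label{thm:any}
On any network, $\gamma_l\Delta^*$ is a risk-neutral sender's largest proportional gain, up to an error that vanishes with the share of seeds.\\
Formally, let $\epsilon=\sqrt{m/((b-a)\min\{\gamma_h,\gamma_l\}n)}$.
\begin{enumerate}
\item If $v(x)=x$, then $\Vn(n)\le(1+\gamma_l\Delta^*+3\epsilon)\Vp$ at all priors. Conversely, for every $(Z,\tau)$ there are priors with $b-a\ge1/2$ at which $\Vn(n)\ge(1+\gamma_l\Delta(Z,\tau))\Vp$.
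\item If $v$ is convex, then $\Vn(n)\le(1+\delta+3\epsilon)\Vp$ at all priors.
\end{enumerate}
\end{thm}

A connected network has $\delta=0$. There, a sender with a convex payoff and few seeds gains essentially nothing, however well connected the sceptics are.

\paragraph{More than two priors:}
Return to the random network, now with types $t=1,\dots,T$, prior odds $r_1<\dots<r_T$ and $|S|\ge T$. The factor $q$ applies to every pair of different types. Let $u_{t,j}$ be the probability that a given child of a type $t$ node does not begin an infinite line of nodes with types at least $j$.

\begin{proposition}\label{prop:many}
Suppose that $v$ is convex and degree distributions are weakly increasing in $t$ in the sense of first-order stochastic dominance.
\begin{enumerate}
\item If $u_{t,j}\le u_{t',j}$ whenever $t'<t$ and $j\notin(t',t]$, then $\limsup_n\Vn(n)\le\Vp$. This condition holds if $q=1$. It also holds for every $q$ if $\gamma_t$ and $f_t$ do not depend on $t$.
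\item The condition cannot be dropped. With $T=3$, $q<1$ and $v(x)=x$, it is possible that all types have the same degree distribution and $\liminf_n\Vn(n)>\Vp$.
\end{enumerate}
\end{proposition}

With three priors, a signal can circulate among mild sceptics while believers are screened from it by firm sceptics, who do not pass it on. With two priors this cannot happen, since a signal that persuades a sceptic is passed on by everyone.

\section{Conclusion}\label{sec:con}
With believers and sceptics on a large random network, optimal persuasion is described by a degree cutoff. The comparison with public signals then has an exact answer for every continuous payoff function. A risk-neutral sender can gain only if the believers shielded from the meaning of silence outweigh the receivers whom good news fails to reach.

Outside that setting, some questions remain. I have not treated the voting game at the single quota $\bar x=x^*$. On arbitrary networks the criterion is exact only for a risk-neutral sender, and with more than two priors the condition I give is only sufficient.

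\appendix
\numberwithin{equation}{section}
\section{Appendix: Proofs}
\subsection{Proof of main results}

\begin{proof}[Proof of Remark \ref{rem:pub}]
Treat $\emptyset$ as an ordinary signal, and let $g$ be the probability of a strong signal in state 1. Under the sender's prior, strong signals have probability at most $gP$ and weak signals at most $(1-g)Q$. The limiting payoff is therefore at most
\[
(1-w)gP+w\min\{1,\ gP+(1-g)Q\}.
\]
This is increasing on $[0,\kappa]$ and affine on $[\kappa,1]$. Its values at $g=\kappa$ and $g=1$ are attained by broadcasting the plan $(g,1-g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
\emph{Upper bound.} By Lemma \ref{lem:upper}, it suffices to bound $U(G,I)$ subject to \eqref{eq:feas}. There are two cases.

First, suppose $A_l$ is empty. For $t=h$, both brackets in \eqref{eq:A} are non-negative, so $A_h=\{d:d\le k\}$ for some $0\le k\le\infty$. The shares $(X_G,X_I,X_\emptyset)$ then equal $(x^h_k,y^h_k,z^h_k)$, and $x^h_k\ge y^h_k\ge z^h_k$. By \eqref{eq:feas}, $\bar G\le G_1P$ and $\bar I\le(1-G_1)Q$. If $G_1\le\kappa$, then
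\begin{equation}\label{eq:soft}
U\le\kappa P\,v(x^h_k)+(1-\kappa P)\,v(y^h_k)\le V^h_\infty .
\end{equation}
Suppose $G_1>\kappa$. As $bG_1-G_0\ge(b-a)G_1$, each $d\in A_h$ satisfies $G_1\zeta(h,d)\le\kappa$. If $k=\infty$, this forces $u_h=u_l=1$, so $U=w=V^h_\infty$. If $k<\infty$, it gives $G_1\le g^h_k$, and
\[
U\le G_1P\,v(x^h_k)+(1-G_1)Q\,v(y^h_k)+\big(1-G_1P-(1-G_1)Q\big)v(z^h_k).
\]
The right side is affine in $G_1\in[\kappa,g^h_k]$. At $\kappa$ it is the middle expression in \eqref{eq:soft}, and at $g^h_k$ it is $V^h_k$. Hence $U\le\max\{V^h_\infty,V^h_k\}$.

Second, suppose $A_l$ has a smallest element $k$. Put $\sigma=aG_1-G_0\ge0$. By \eqref{eq:A},
\[
\hat\zeta(l,k)(I_0-aI_1)\ge1-a+\zeta(l,k)\sigma .
\]
So $\hat\zeta(l,k)>0$, and we may set $e=(1-\kappa)/\hat\zeta(l,k)$. Since $\zeta\ge\hat\zeta$ and $1-a=(b-a)(1-\kappa)$, we get $I_0-aI_1\ge(b-a)e+\sigma$. Together with $I_0\le bI_1$, this yields in turn
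\[
I_1\ge e,\qquad I_0\ge be+\sigma,\qquad aG_1=G_0+\sigma\le1-I_0+\sigma\le1-be .
\]
Thus $be\le1$, which means $k\ge d^*$. Also $\bar G\le g^l_kP$ and $\bar I\ge e^l_kQ$. The shares $(X_G,X_I,X_\emptyset)$ are at most $(x^l_k,y^l_k,z^l_k)$, and $x^l_k\ge z^l_k\ge y^l_k$. Therefore
\[
U\le v(z^l_k)+\bar G\,[v(x^l_k)-v(z^l_k)]-\bar I\,[v(z^l_k)-v(y^l_k)]\le V^l_k .
\]

\emph{Lower bound.} Seed the strong signal in $L$ and the weak signal in $\hat L$. By symmetry across receivers and Lemma \ref{lem:reach}, a receiver of type $t$ and degree $d$ observes them with probabilities converging to $\zeta(t,d)$ and $\hat\zeta(t,d)$. Actions after silence do not affect diffusion, so additional receivers acting on silence can only help. It is thus enough to check that each intended type and degree acts on silence for large $n$.

The plan $(g,1-g)$ is feasible for $g\in[\kappa,1]$. At $g=\kappa$, every believer acts on silence by \eqref{eq:silence}, which secures $V^h_\infty$. For finite $k$, take $g\in(\kappa,g^h_k)$. Then $g\zeta(h,d)<\kappa$ for all $d\le k$, so these believers act on silence for large $n$. Letting $g\uparrow g^h_k$ secures $V^h_k$.

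The plan $((1-be)/a,e)$ is feasible for $e\in[1-\kappa,1/b]$. Its first coordinate is at most $\kappa$, so every believer acts on silence. If $e^l_k<1/b$, take $e$ slightly above $e^l_k$. Then $e\hat\zeta(l,d)>1-\kappa$ for all $d\ge k$, and letting $e\downarrow e^l_k$ secures $V^l_k$.

If $e^l_k=1/b$, take $e=1/b$ and seed the weak signal as in Lemma \ref{lem:edge}. Sceptics of degree $k$ satisfy \eqref{eq:silence} by that lemma. Those of any higher degree satisfy it for large $n$, because $\hat\zeta(l,\cdot)$ is strictly increasing. By Lemma \ref{lem:reach}(ii), the extra seeds change only $o_p(n)$ observations. This again secures $V^l_k$.
\end{proof}

The next lemma is used for Theorems \ref{thm:ratio} and \ref{thm:any}. Note that
\begin{equation}\label{eq:id}
1-gP-(1-g)Q=(g-\kappa)(Q-P).
\end{equation}

\begin{lemma}\label{lem:comp}
For $g\in[\kappa,1]$, $F\in[0,1]$ and any real $A$,
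\[
gPA+(1-g)Qw+(g-\kappa)(Q-P)wF\le\Vp+P\,[\,g(A-1)+(g-\kappa)(1-w)F\,].
\]
If $P=Qw$, equality holds and $\Vp=P$. If $0<w<1$, every $\kappa\in(0,1)$ arises from priors with $P=Qw$ and $b-a\ge1/2$.
\end{lemma}
\begin{proof}
Let $H=\max\{Qw-P,0\}$, so that $\Vp=P+(1-\kappa)H$. Substitute $Qw\le P+H$ and $(Q-P)wF\le H+P(1-w)F$ into the left side. This gives the inequality, and both substitutions are exact when $P=Qw$.

For the last claim, put $P=w/(1-\kappa+\kappa w)\in(0,1)$ and choose $0<a<\min\{P,1/2\}$. Set $b=(1-\kappa a)/(1-\kappa)$ and $\mu=(P-a)/(1-a)$. Then $Q=(1-\kappa P)/(1-\kappa)=P/w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
I first show $\Vn\le R(v)\Vp$. We have $V^h_\infty\le\kappa P+(1-\kappa)Qw\le\Vp$. For finite $k$, apply \eqref{eq:id} and Lemma \ref{lem:comp} with $g=g^h_k$, $A=v(x^h_k)$ and $F=v(z^h_k)/w$. Since $v(y^h_k)\le w$ and $g-\kappa\le gu_h^k$, and since $gP\le\Vp$,
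\[
V^h_k\le\Vp+gP(R^h_k-1)\le R(v)\Vp .
\]
For $k\ge d^*$, let $\eta=e^l_kQ\in[0,1]$. Then $V^l_k\le1-\eta+\eta\,v(y^l_k)$, whereas
\[
\Vp\ge1-(1-\kappa)Q(1-w)=1-\eta+\eta\,[\,w+(1-w)\hat u_l^k\,].
\]
So $V^l_k\le\max\{1,R^l_k\}\Vp$. Theorem \ref{thm:value} now gives the bound.

To see that no smaller constant works, first suppose $R^h_k>1$, which requires $0<w<1$. Choose priors with $\kappa>\zeta(h,k)$ and $P=Qw$. Then $g^h_k=1$, and the equality case of Lemma \ref{lem:comp} gives
\[
V^h_k/\Vp=v(x^h_k)+(1-\kappa)(1-w)\,v(z^h_k)/w .
\]
This tends to $R^h_k$ as $\kappa\downarrow\zeta(h,k)$.

Next suppose $R^l_k>1$, which requires $\hat\zeta\equiv\hat\zeta(l,k)\in(0,1)$. For $b>1$, set $a=(1-\hat\zeta)/(1-\hat\zeta/b)\in(0,1)$. Then $b(1-\kappa)=\hat\zeta$, so $d^*=k$, and $V^l_k\ge v(y^l_k)$. Let $b\to\infty$ and $\mu\to0$. Then $\kappa\to1$ and $P\to\hat u_l^k$, so $\Vp\to w+(1-w)\hat u_l^k$. The lower limit of $\Vn/\Vp$ is therefore at least $R^l_k$.
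\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $v$ be convex. Then
\begin{equation}\label{eq:chord}
v(\gamma_h\theta)\le w\theta,\qquad v(\gamma_h+\gamma_l\theta)\le w+(1-w)\theta\qquad(0\le\theta\le1).
\end{equation}
Since $y^l_k\le\gamma_h+\gamma_l\hat u_l^k$, we get $R^l_k\le1$.

Write $F_k=\sum_{d\le k}p^h_d$, so that $z^h_k=\gamma_hF_k$ and $\Delta_k=u_h^kF_k-(1-x^h_k)/\gamma_l$. If $x^h_k<\gamma_h$, then $R^h_k\le w+(1-w)=1$. Otherwise, \eqref{eq:chord} gives
\[
R^h_k\le1-(1-w)\frac{1-x^h_k}{\gamma_l}+(1-w)u_h^kF_k=1+(1-w)\Delta_k .
\]
When $v(x)=x$, we have $R^h_k=1+\gamma_l\Delta_k$ for every $k$. This proves the statements about $R(v)$, and the equivalence follows from Theorem \ref{thm:ratio}. Finally, $u_h^kF_k\le\sum_dp^h_du_h^d=1-\rho_h$, so $\Delta_k\le\rho_l-\rho_h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:risk}]
Without a giant component, $d^*=\infty$ and $x^h_k\le\gamma_h$, so $\Vn\le w\le\Vp$.

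With a giant component, $x^h_k-\gamma_h\to\gamma_l\rho_l>0$, and $g^h_k-\kappa\ge\kappa u_h^k$ for large $k$. Poisson tails decay faster than any geometric sequence, so $\gamma_h-z^h_k=o(u_h^k)$. We can thus fix $k$ with
\[
(g^h_k-\kappa)P(x^h_k-\gamma_h)>\gamma_h-z^h_k .
\]
Take the concave function $v(x)=\min\{x/z^h_0,\ 1-\sigma(x^h_k-x),\ 1\}$, with $\sigma\in(0,1)$ so small that $Qw\ge P$. It has slope $\sigma$ on $[z^h_0,x^h_k]$. Hence
\[
V^h_k\ge w+\sigma g^h_kP(x^h_k-\gamma_h)-\sigma(\gamma_h-z^h_k)>w+\sigma\kappa P(x^h_k-\gamma_h)=\Vp .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vote}]
Receivers' responses to a strategy do not depend on $v$, so $\Vn(n)$ is monotone in $v$.

If $\bar x<x^*$, replace $v$ by a smaller continuous payoff function equal to 1 on $[x^*,1]$. Then $V^l_{d^*}=1$, and Theorem \ref{thm:value} applies.

If $\bar x>x^*$, replace $v$ by a larger continuous payoff function equal to 0 on $[0,x^*]$. Then $V^h_k\le g^h_kP\le P$. For $k\ge d^*$ we have $y^l_k\le x^*$, so $V^l_k\le1-e^l_kQ\le\kappa P$. Theorem \ref{thm:value} applies again.
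\end{proof}

Both extensions use the following inequality. Order the types by increasing prior odds. Let $\Gamma_t=\sum_{j\ge t}\gamma_j$ and $w_t=v(\Gamma_t)-v(\Gamma_{t+1})\ge0$. For convex $v$,
\begin{equation}\label{eq:core}
v\Big(\sum_t\gamma_tx_t\Big)\le\sum_tw_tx_t\qquad\text{for all }x\in[0,1]^T .
\end{equation}
At a vertex of the cube, add the types with $x_t=1$ in decreasing order of $t$. Type $t$ joins a mass of at most $\Gamma_{t+1}$, so it adds at most $w_t$. The left side is convex in $x$, so the inequality extends to the whole cube. With two types the weights are $w$ and $1-w$.

\begin{proof}[Proof of Theorem \ref{thm:any}]
Fix a convex $v$ and a strategy. By \eqref{eq:core}, the payoff is at most $w$ times the believers' average probability of acting, plus $1-w$ times the sceptics'. All probabilities concerning a receiver are conditional on her private observation. A sceptic who acts with probability $\xi$ in state 1 acts with probability at most $a\xi$ in state 0, and so at most $P\xi$ overall.

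Let $g$ be the probability of a strong signal in state 1. If $g>0$, let $Z$ draw a strong signal $s$ with probability $\pi(s|1)/g$ and use the seeds for $s$. If $g=0$, let $Z$ seed nobody. A receiver then observes a strong signal in state 1 with probability $g\phi$.

Let $J$ be her probability of observing a weak signal in state 1, and $B$ her probability of observing a bad signal in state 0. Only seeds observe bad signals, so $E_tB\le(b-a)\epsilon^2$. Call her \emph{ordinary} if $B\le(b-a)\epsilon$. By Markov's inequality, all but a share $\epsilon$ of each type are ordinary.

Acting on silence requires $\sum_{s\in S}[r_t\Pr(\text{observe }s|1)-\Pr(\text{observe }s|0)]\le r_t-1$. The left side is at least $(b-a)g\phi-B$ for a believer, and at least $-(b-a)J-B$ for a sceptic. So an ordinary receiver acts on silence only if
\begin{equation}\label{eq:ord}
g\phi\le\kappa+\epsilon\quad\text{(believer)},\qquad J\ge1-\kappa-\epsilon\quad\text{(sceptic)}.
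\end{equation}

Suppose $g\le\kappa+\epsilon$. A sceptic has $\xi\le1-J$ if she acts on silence and $\xi\le g$ otherwise. So ordinary sceptics have $\xi\le\kappa+\epsilon$, and the payoff is at most $w+(1-w)P(\kappa+2\epsilon)\le(1+2\epsilon)\Vp$.

Suppose $g>\kappa+\epsilon$. As $J\le1-g$, no ordinary sceptic acts on silence. Put $\tau=(\kappa+\epsilon)/g$, $F=\Pr_h(\phi\le\tau)$ and $M=E_h[\phi\one(\phi>\tau)]$. By \eqref{eq:ord}, an ordinary believer with $\phi>\tau$ acts with probability at most $gP\phi+(1-g)Q$. The payoff is therefore at most
\[
w\,[F+gPM+(1-g)Q(1-F)]+(1-w)gP\,E_l\phi+\epsilon(w+P).
\]
By \eqref{eq:id}, the terms before $\epsilon(w+P)$ form the left side of Lemma \ref{lem:comp}, with $A=w(F+M)+(1-w)E_l\phi$. Since $g-\kappa=g(1-\tau)+\epsilon$, the payoff is at most $\Vp+gP\Theta+\epsilon(w+2P)$, where
\[
\Theta=(1-w)\big[(1-\tau)F-E_l(1-\phi)\big]-wE_h[(1-\phi)\one(\phi>\tau)].
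\]
If $v(x)=x$, then $\Theta=\gamma_l\Delta(Z,\tau)$. For any convex $v$ we have $\Theta\le\delta$, because $(1-\tau)F\le E_h(1-\phi)$. Both upper bounds follow from $w\le\Vp$ and $P\le\Vp$.

For the converse, let $v(x)=x$ and take any $(Z,\tau)$, with $F$, $M$ and $A$ defined as above. Choose priors from Lemma \ref{lem:comp} with $\kappa=\tau$ and $P=Qw$, and seed the plan $(1,0)$ by $Z$. By \eqref{eq:silence}, exactly the believers with $\phi\le\tau$ act on silence. The payoff is $PA+(1-P)wF$. By \eqref{eq:id} and the equality case of Lemma \ref{lem:comp}, this equals $(1+\gamma_l\Delta(Z,\tau))\Vp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
\emph{Part 1.} Say that a signal has class $j$ if it persuades exactly the types $t\ge j$. The proofs of Lemmas \ref{lem:reach} and \ref{lem:upper} below apply with one giant component for each class. They bound $\limsup_n\Vn(n)$ by a reduced payoff. In this reduced form, class $j$ spreads with probability $G^j_\omega$ in state $\omega$ and is observed with probability $\zeta_j(t,d)=1-u_{t,j}^d$, and receivers respond optimally to silence.

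Let $\xi_t$ and $\beta_t$ be the average probabilities that type $t$ acts in states 1 and 0, and let $\xi_0=\beta_0=0$. By \eqref{eq:core}, the reduced payoff is at most $\sum_tw_t(\mu\xi_t+(1-\mu)\beta_t)$. I claim that
\begin{equation}\label{eq:down}
r_t\xi_t-\beta_t\ge r_t\xi_{t'}-\beta_{t'}\qquad(0\le t'<t).
\end{equation}
Fix $t$ and put $c_j=r_tG^j_1-G^j_0$. Then $c_j\ge0$ for $j\le t$ and $c_j\le0$ for $j>t$. Score any behaviour by $r_t\Pr(\text{act}|1)-\Pr(\text{act}|0)$. The behaviour of type $t$ with degree $d$ scores
\[
\max\Big\{\sum_{j\le t}\zeta_j(t,d)c_j,\ \ r_t-1-\sum_{j>t}\zeta_j(t,d)c_j\Big\}\ge0 .
\]
The behaviour of type $t'<t$ with degree $d'\le d$ scores either $\sum_{j\le t'}\zeta_j(t',d')c_j$ or $r_t-1-\sum_{j>t'}\zeta_j(t',d')c_j$. By the hypothesis and the signs of the $c_j$, each is at most the corresponding entry of the maximum. Stochastic dominance lets us couple the degrees so that $d'\le d$. Averaging gives \eqref{eq:down}.

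Define $\xi'_t=\max_{j\le t}\xi_j$, $\beta'_0=0$ and $\beta'_t=\beta'_{t-1}+r_t(\xi'_t-\xi'_{t-1})$. Then $\beta'_t\ge\beta_t$ by induction. Indeed, choose $j<t$ with $\xi_j=\xi'_{t-1}$. Since $\beta'_{t-1}\ge\beta'_j\ge\beta_j$, inequality \eqref{eq:down} gives $\beta'_t\ge\beta_j+r_t(\xi_t-\xi_j)\ge\beta_t$.

Now broadcast signal $t$ with probabilities $(\xi'_t-\xi'_{t-1},\beta'_t-\beta'_{t-1})$ in states $(1,0)$, for $t=1,2,\dots$ in turn. It persuades all types from $t$ upwards. If $\beta'_t$ exceeds 1, give the first such signal all remaining probability in both states and stop. That signal still persuades type $t$, because $1-\beta'_{t-1}<r_t(1-\xi'_{t-1})$. Otherwise, give the remaining probability to $\emptyset$. Signal $j$ earns at least $\sum_{t\ge j}w_t$, so the public payoff is at least $\sum_tw_t(\mu\xi_t+(1-\mu)\beta_t)$.

If $q=1$, a child's mark is independent of its parent's, so $u_{t,j}$ does not depend on $t$. If $\gamma_t$ and $f_t$ do not depend on $t$, exchanging $t'$ and $t$ preserves the branching process. For $j\notin(t',t]$ it also preserves $\{j,\dots,T\}$, so $u_{t,j}=u_{t',j}$.

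\emph{Part 2.} For small $\eta>0$, let $q=\eta^2$, $(m_1,m_2,m_3)=C(1,\eta,\eta^3)$ and $M_t=m_t+q\sum_{t'\ne t}m_{t'}$. Give type $t$ connectedness $2/M_t$ and share $\gamma_t=m_tM_t/2$, where $C$ makes the shares sum to one. Every type then has Poisson degrees with mean 2. As $\eta\to0$, the shares $\gamma_2$ and $\gamma_3$ have orders $\eta^2$ and $\eta^5$. A neighbour of type 2 has type 2 with probability $m_2/M_2\to1$, and a neighbour of type 3 has type 1 with probability $qm_1/M_3\to1$.

Let $r_1=\mu=\eta^6$, $r_2=\gamma_3/\gamma_2$ and $r_3=2$, and put $\kappa=1/(2-r_2)\to1/2$. With public signals, state 1 contributes at most $\mu$, and type 1 acts in state 0 with probability at most $r_1$. The argument for Remark \ref{rem:pub}, with $\mu=0$, bounds the contribution of types 2 and 3 in state 0. Hence
\[
\Vp\le2\eta^6+\max\{(\gamma_2+\gamma_3)r_2,\ \gamma_3+\gamma_2\kappa r_2\}=(3/2+o(1))\gamma_3 .
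\]
On the network, send one signal with probabilities $(1,r_2)$, seeded in the largest component of the type 2 subnetwork. As $n\to\infty$ it reaches a share at least $\rho-o(1)$ of type 2, where $\rho>0.79$ solves $\rho=1-\exp(-2\rho)$. Type 1 does not forward it, so a type 3 receiver of degree $d$ observes it with limiting probability at most $d\cdot o(1)$. By \eqref{eq:silence}, all but a share $o(1)$ of type 3 always act. The limiting payoff is at least $(1+\rho-o(1))\gamma_3$, which exceeds $\Vp$ for small $\eta$.
\end{proof}

\subsection{Proofs for technical lemmas in Section \ref{sec:analysis}}
I use two standard facts. They apply because $W$ is bounded, and is strictly positive once the isolated nodes with $\lambda=0$ are set aside.
\begin{enumerate}
\item[(F1)] For each fixed radius, the empirical distribution of marked neighbourhoods converges in probability to the distribution given by the branching process \citep[Chapter 3]{hofstad}.
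\item[(F2)] Consider the subnetwork spanned by a given set of types. Let $\rho$ be the probability that the root begins an infinite line of nodes with these types. The largest component has $\rho n+o_p(n)$ nodes and the second largest has $o_p(n)$ \citep[Theorems 3.1 and 3.6]{bjr}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:reach}]
Take the subnetwork of types that forward the signal. Let $K$ be its largest component, and $K_M$ the union of its components with at least $M$ nodes. By (F1), $|K_M|/n$ converges in probability to a number $\rho_M$, and $\rho_M\downarrow\rho$ as $M\to\infty$. By (F2), $K$ and $K_M$ differ in at most $(\rho_M-\rho)n+o_p(n)$ nodes.

The sum of squared degrees has expectation $O(n)$. By Cauchy--Schwarz, every set of at most $\eta n$ nodes therefore has at most $\sqrt\eta\,O_p(n)$ neighbours, uniformly over such sets. So $N(K)$ and $N(K_M)$ differ in an arbitrarily small share of nodes when $M$ is large.

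Type, degree and membership of $N(K_M)$ depend on a neighbourhood of bounded radius. Apply (F1) and let $M\to\infty$. In the limit, the event is that one of the root's $d$ independent children begins an infinite line of forwarding types. This proves (i).

For (ii), the seeded components other than $K$ contain at most $Mn^\alpha+|K_M\setminus K|$ nodes. These nodes, their neighbours and the seeds form an arbitrarily small share when $M$ and then $n$ are large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Choose strategies whose payoffs converge to $\limsup_n\Vn(n)$ along a subsequence. Their probabilities $G^n_\omega$ and $I^n_\omega$ satisfy \eqref{eq:feas}, because the chance that a given signal is seeded in $L$ or $\hat L$ does not depend on the state. Pass to a further subsequence on which they converge to $(G,I)$.

Let $Y_1,\dots,Y_n$ be exchangeable indicators whose average converges in probability to a constant $y$. Expanding the square of the average of $Y_i-y$ shows that $E[(Y_1-y)(Y_2-y)]\to0$. Hence $n^{-1}\sum_ic_i(Y_i-y)\to0$ in mean square, uniformly over deterministic $c_i\in[-1,1]$. For any events $\mathcal E_n$, choosing $c_i$ to be the sign of the $i$th expectation below gives
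\begin{equation}\label{eq:exch}
\frac1n\sum_i\big|E[\one(\mathcal E_n)(Y_i-y)]\big|\to0 .
\end{equation}

Fix $(t,d)$ and a state $\omega$. Let $\chi_i$ indicate that $i$ has type $t$ and degree $d$. By Lemma \ref{lem:reach}(i), we may apply \eqref{eq:exch} to $\chi_i$, $\chi_i\one(i\in N(L))$ and $\chi_i\one(i\in N(\hat L))$. Take as $\mathcal E_n$, respectively, the sure event, the event that a strong signal is seeded in $L$, and the event that a weak signal is seeded in $\hat L$. With Lemma \ref{lem:reach}(ii), this gives
\[
\frac1n\sum_i\Big|\Pr(\chi_i=1,\ i\text{ observes }\emptyset\mid\omega)-\gamma_tp^t_d\big(1-\zeta(t,d)G_\omega-\hat\zeta(t,d)I_\omega\big)\Big|\to0 .
\]
If $d\notin A_t$, the limiting probabilities make acting on silence strictly suboptimal. So only $o(n)$ receivers would act on silence when they have type $t$ and degree $d$.

Apply this to all degrees up to a large cutoff, above which the share of receivers is arbitrarily small. By Lemma \ref{lem:reach}, the share that acts is at most $X_G+o_p(1)$, $X_I+o_p(1)$ or $X_\emptyset+o_p(1)$, according to what spreads. Since $v$ is bounded, continuous and increasing, the limiting payoff is at most $U(G,I)$.
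\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Condition on receiver $i$ being a sceptic, and let $d_i$ be her degree. Her \emph{cluster} $\mathcal C_i$ consists of herself, her neighbours, and the believer components containing those neighbours.

Let $\mathcal T$ be the matching branching process. Its root is a sceptic and keeps all its children. Other sceptics have no children, and believers keep only their believer children. Let $\theta_N$ be the probability that the root has $k$ children and $|\mathcal T|=N$. Then $\sum_N\theta_N=p^l_k\hat u_l^k$. Below, $c$ and $C$ are positive constants independent of $n$ and $N$.

\emph{Step 1: $\theta_N\le C\exp(-cN)$.} A believer child's connectedness is independent of its parent's. So believers below the root reproduce as a single-type Galton--Watson process with mixed Poisson offspring. Its mean exceeds one, because $\hat u_l<1$. If the root has $k$ children and $|\mathcal T|=N$, there are $N'$ believers for some $N'\in[N-k-1,N]$. The first $N'$ independent offspring numbers in a breadth-first exploration then sum to at most $N'$. Chernoff's bound gives the claim.

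\emph{Step 2: $\Pr(d_i=k,\ |\mathcal C_i|=N)\le\theta_N\exp(CN^2/n)$.} This is a version of the classical tree count for random graphs. Let $\mathsf T$ be an ordered marked tree that $\mathcal T$ can equal, with $N$ nodes, root degree $k$ and root connectedness $\lambda$. Let node $j$ have mark $x_j$ and $n_j$ children. Let $\Lambda\le CN$ be the sum over its nodes of their expected numbers of children in $\mathcal T$. With children ordered at random,
\[
\Pr(\mathcal T=\mathsf T)=f_l(\lambda)\exp(-\Lambda)\prod_j\frac1{n_j!}\prod_{j\to j'}W(x_j,x_{j'})\nu(x_{j'}).
\]
Call a copy of $\mathsf T$ in the network, rooted at $i$, \emph{closed} if no outside node is linked to $i$ and no outside believer is linked to a believer in the copy. On the event in question, breadth-first search gives a closed spanning tree of $\mathcal C_i$, which can be ordered in $\prod_jn_j!$ ways. The probability of the event is thus at most the sum over $\mathsf T$ of the expected number of closed copies divided by $\prod_jn_j!$.

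There are at most $n^{N-1}$ ways to place $\mathsf T$. Each has the required marks and links with probability $f_l(\lambda)\prod_{j\to j'}[W(x_j,x_{j'})\nu(x_{j'})/n]$. Given this, the $n-N$ outside nodes violate closedness independently. By Bonferroni's inequality, each does so with probability at least $\Lambda/n-CN^2/n^2$. So the copy is closed with probability at most $\exp(-\Lambda+CN^2/n)$, after enlarging $C$. Summing over $\mathsf T$ proves the claim.

\emph{Step 3: the error is $O(1/n)$.} Choose $\eta>0$ with $C\eta\le c/2$. For $N\le\eta n$, we have $\exp(CN^2/n)-1\le(CN^2/n)\exp(cN/2)$. Steps 1 and 2 then give
\[
\Pr(d_i=k,\ |\mathcal C_i|\le\eta n)\le p^l_k\hat u_l^k+O(1/n).
\]
Given $\lambda_i$, the degree $d_i$ is binomial with $n-1$ trials and a success probability equal to a constant over $n$. Hence also $\Pr(d_i=k)=p^l_k+O(1/n)$.

\emph{Step 4: seeding.} Place one seed in $\hat L$ and one in every believer component with more than $\eta n/(2k)$ nodes. This uses a bounded number of seeds. For large $n$ it reaches every sceptic of degree $k$ with $|\mathcal C_i|>\eta n$, since her cluster consists of at most $k+1$ sceptics and at most $k$ believer components. Add $\lfloor n^\alpha/2\rfloor$ further seeds uniformly at random. For large $n$,
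\[
\Pr(d_i=k,\ i\text{ not reached})\le\big(p^l_k\hat u_l^k+O(1/n)\big)\Big(1-\frac{n^{\alpha-1}}3\Big)\le\hat u_l^k\Pr(d_i=k)-\frac1n ,
\]
where the last step uses $\alpha>0$.

It remains to make the rule deterministic. Draw the further seeds once and for all, independently for each realisation of types and links. Every realisation has conditional probability at most $(\max_t\gamma_t)^{n-1}$. As a function of the draws, the probability on the left is therefore a sum of independent terms with total variance at most $(\max_t\gamma_t)^{n-1}$. By Chebyshev's inequality and a union bound, some draw leaves this probability within $1/n$ of its mean for every $i$. Under the resulting rule, $\Pr(i\text{ not reached}\mid d_i=k)\le\hat u_l^k=1-\hat\zeta(l,k)$ for every $i$.
\end{proof}

\end{document}
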